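# A Finite Set of Free Ghosts for the Covariant Quantization of Superstrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a super-Poincaré invariant BRST charge for the ten-dimensional superstring which is polynomial in finitely many free, unconstrained fields. With a restriction on one grading, its cohomology is proved to equal Berkovits' pure spinor cohomology at every momentum, mass level and ghost number. The equivalence preserves operator products. Nilpotency alone forces the total central charge to vanish and the ghost Lorentz currents to have level −3. The ghosts include worldsheet Majorana fermions, and we show that βγ and bc pairs cannot suffice. Super Yang-Mills theory serves as an example. The cohomological lemmas are proved in the appendices.

## 1. Introduction

The RNS string is quantized with free fields, but hides spacetime supersymmetry. The Green-Schwarz string displays supersymmetry, but its covariant gauge fixing leads to infinitely many ghosts. Berkovits [1] avoided both difficulties with the charge

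$$Q_B=\oint\lambda^\alpha d_\alpha ,\qquad \lambda\gamma^m\lambda=0 . \tag{1.1}$$

His ghosts form a curved βγ system on the space $X$ of nonzero pure spinors [2]. They are free only on patches, and no patch is Lorentz invariant. We write $\mathcal D$ for the sheaf of ghost operators. Its global sections $\mathcal D(X)$ include $\lambda^\alpha$, the Lorentz currents $N^{mn}$, the λ-charge current $J$ and the stress tensor $T$. By Berkovits' cohomology we mean that of $Q_B$ on $\mathcal D(X)$ tensored with the operators built from $x,\theta,p$.

Several ways of removing the constraint are known. Aisaka and Kazama use finitely many ghosts, but give up manifest covariance [3]. The covariant resolution of Chesterman, developed by Aisaka, Arroyo, Berkovits and Nekrasov, needs an infinite tower of ghosts [4,5]. Hybrids with the RNS string have an unconstrained spinor ghost, but their map to (1.1) passes through bosonized superghosts and constrained non-minimal spinors [6].

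The closest work is that of Grassi, Policastro, Porrati and van Nieuwenhuizen [7], reviewed in [8]. They leave λ unconstrained and add ghosts $\xi^m,\chi_\alpha$. Two more pairs are put in by hand, one for nilpotency and one for the central charge. A grading condition then gives the massless field equations, and equivalence with (1.1) was argued at ghost number one [9]. The two theories nevertheless differ. The ghosts of [8] have Lorentz level −4 instead of −3, and we shall see that the grading condition of [8] leaves many extra classes at ghost number three.

Here we give a finite covariant system of free fields for which the equivalence holds at all ghost numbers and for operator products. To our knowledge it is the first. The reducible equations $\lambda\gamma^m\lambda=0$ are never imposed. Instead, λ is one column of a free matrix, and *irreducible* equations put this matrix in $Spin(10)$. Gauging the stabilizer of the column removes the other directions. This gauge symmetry is anomalous, and the anomaly is cancelled by quartets of weight 1/2.

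Several ingredients are borrowed. Group-valued variables are familiar as Lorentz harmonics [10]. BRST reduction from a βγ system on a group to one on a homogeneous space appears in [11], and the BRST treatment of an irreducible constraint in [12]. Our coupling to matter follows the pattern of [7,8], except that ξ and χ are now composite. What is new is a polynomial, anomaly-free realization by free fields, together with the proof of equivalence.

Our ghosts are complex, as in [1], and a restriction on the states is still needed, as in [5,8]. Three polynomials in the charge are specified by linear equations, which we prove solvable, rather than in closed form. We do not treat loop amplitudes.

## 2. The classical constraints

All groups are complex, and $G=Spin(10)$. The $32\times32$ Dirac matrices obey $\{\Gamma_m,\Gamma_n\}=2\delta_{mn}$, and $P_\pm$ are the chirality projectors. A tilde reverses the order of the Dirac matrices in a product. Thus $\tilde P_+=P_-$, and $\tilde ss=1$ for $s\in G$.

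Besides the Lorentz group we use an internal copy of $G$, with vector indices $A,B$. The unconstrained variables are

$$\phi^I=(u^m_A,\ g,\ \mu,\ y^A_s),\qquad s=1,\dots,\ell .$$

Here $g=P_+gP_+$ is a $16\times16$ matrix, on which the Lorentz group acts from the left and the internal group from the right. The variable μ is a scalar. The vectors $y_s$ are optional, and serve only to reduce the number of Majorana fermions. Define

$$K(M)=u^m_A\,\Gamma_mM\,\Gamma_A,\qquad q(\mu)=\prod_{j=0}^4\frac{\mu-4j^2}{100-4j^2}.$$

The constraints $F^i$ are

$$\begin{aligned}
F_{AB}&=u^m_Au^m_B-\delta_{AB}, &\qquad F_g&=K(K(g))-\mu g,\\
F_0&=q(\mu)\,{\rm tr}\big(\tilde gK(g)\big)-160, & F^m_s&=u^m_Ay^A_s .
\end{aligned}\tag{2.1}$$

These are $312+10\ell$ equations for $357+10\ell$ variables, covariant under both groups. In appendix A we prove that their zero set is a copy of $G$, and that the $dF^i$ are independent on it. They therefore need no ghosts-for-ghosts.

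Fix a null five-plane $E$ in the *internal* vector space, with a spinor $|0\rangle=P_+|0\rangle$ annihilated by the corresponding five Dirac matrices. This choice does not affect Lorentz covariance. The stabilizer of $|0\rangle$ is the 34-dimensional group $H=SL(5)\ltimes\Lambda^2E$, with Lie algebra $\mathfrak h$. We set

$$\lambda=g|0\rangle . \tag{2.2}$$

The $\lambda^\alpha$ are sixteen of the free variables, and they are $H$-invariant. On the zero set of (2.1), the map (2.2) is the projection $p:G\to G/H=X$.

## 3. Fixing the field content by nilpotency

We introduce a ghost $\eta^i$ for each constraint and a ghost $c^a$ for each generator $t_a$ of $\mathfrak h$. We also take ν Majorana vectors $\psi^m_j$, and ν commuting fields $v_j$ with values in $E$. All fields of weight 1/2 are in the Neveu-Schwarz sector.

| fields | statistics | weights | degrees |
|---|---|---|---|
| $\phi^I,\ w_I$ | commuting | $0,\ 1$ | $0,\ 0$ |
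| $\eta^i,\ \rho_i$ | anticommuting | $0,\ 1$ | $-1,\ 1$ |
| $c^a,\ b_a$ | anticommuting | $0,\ 1$ | $1,\ -1$ |
| $v_j,\ \bar v_j$ | commuting | $\frac12,\ \frac12$ | $1,\ -1$ |
| $\psi^m_j$ | anticommuting | $\frac12$ | $0$ |

The contractions $\rho\eta$, $bc$ and $\psi\psi$ are $1/z$, while $w\phi$ and $\bar vv$ are $-1/z$. Let $\mathcal G$ be the space of polynomials in these fields and their derivatives.

Let $M_a$ be the bilinear currents of $\mathfrak h$ acting on $\phi,\eta,v$ and their conjugates, and $M^{gh}_a$ those acting on $b,c$. The operator

$$\delta=\oint\Big(j_0+c^a\big(M_a+\tfrac12M^{gh}_a\big)\Big),\qquad
j_0=\rho_iF^i+v^A_ju^m_A\psi^m_j-\tfrac12v^A_jv^B_j\eta_{AB}, \tag{3.1}$$

has degree one. We now compute its square.

Only single contractions occur in $j_0(z)j_0(0)$. The ψψ contraction gives $v^A_jv^B_ju^m_Au^m_B/z$. This equals $v^A_jv^B_jF_{AB}/z$ because $E$ is null, and it is cancelled by the two ρη contractions. The product $M_a(z)j_0(0)$ is also regular: $j_0$ is invariant, and none of its monomials contains a conjugate pair.

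What remains is the usual condition that $M_a+M_a^{gh}$ have level zero. A conjugate pair in a representation $R$ contributes $-{\rm tr}_R$ if it is commuting and $+{\rm tr}_R$ if it is anticommuting. In units of one half of the trace in the vector representation, the contributions are as follows.

| | $u$ | $\eta_{AB}$ | $g$ | $\eta_g$ | $y_s$ | $\eta^m_s$ | $c$ | $v_j$ | $\psi_j$ |
|---|---|---|---|---|---|---|---|---|---|
| $\mathfrak h$ | $-20$ | $24$ | $-64$ | $64$ | $-2\ell$ | $0$ | $10+3$ | $-\nu$ | $0$ |
| Lorentz | $-20$ | $0$ | $-64$ | $64$ | $0$ | $2\ell$ | $0$ | $0$ | $\nu$ |

The entry $10+3$ comes from $sl(5)$ and $\Lambda^2E$. Hence $\delta^2=0$ precisely when

$$\nu+2\ell=17 . \tag{3.2}$$

We assume (3.2) from now on. One may take $(\nu,\ell)=(17,0)$, or $(1,8)$ with a single RNS-like vector.

The free stress tensor $T$ is δ-closed, because all $t_a$ are traceless and the current in (3.1) is therefore primary. The bilinear Lorentz currents $N^{mn}$ are δ-closed because the mixed traces vanish. The central charge and Lorentz level are

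$$c=2(357-312-34)+\nu(5-5)=22,\qquad k=-20+2\ell+\nu=-3 . \tag{3.3}$$

These are Berkovits' values. Adding $x,\theta,p$ gives total central charge zero.

Let $t$ be the internal generator which commutes with $sl(5)$ and obeys $t|0\rangle=|0\rangle$. Its bilinear current $J$ gives λ charge one. It is δ-closed, since $t$ normalizes $\mathfrak h$ and ${\rm tr}(t\,t_a)=0$ on every field. We define

$$\text{ghost number}=J\text{-charge}+\text{degree}.$$

We also use the subalgebra $\mathcal G'\subset\mathcal G$ of $SL(5)$ singlets in which the $sl(5)$ components of $c$ occur only differentiated. This is the usual relative BRST complex.

**Theorem I.** *The cohomology of δ on $\mathcal G$ vanishes in negative degrees. In degree zero there is an isomorphism of operator algebras*

$$H^0(\mathcal G,\delta)\cong\mathcal D(X)$$

*which takes $\lambda,N^{mn},J,T$ to the operators of the same name. Moreover, $H^j(\mathcal G',\delta)\cong H^j(X,\mathcal D)$ for all $j$.*

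The proof occupies appendices B and C.

We next couple to the matter currents of Siegel [13], which have degree zero:

$$\begin{aligned}
d_\alpha(z)d_\beta(0)&\sim-\frac{\gamma^m_{\alpha\beta}\Pi_m}{z}, &\qquad
d_\alpha(z)\Pi^m(0)&\sim\frac{(\gamma^m\partial\theta)_\alpha}{z},\\
\Pi^m(z)\Pi^n(0)&\sim-\frac{\delta^{mn}}{z^2}, &
d_\alpha(z)\partial\theta^\beta(0)&\sim\frac{\delta^\beta_\alpha}{z^2}.
\end{aligned}$$

Let $\mathcal G'_0\subset\mathcal G'$ consist of the operators built only from $\phi,\eta,c$ and their derivatives. Their mutual products are regular. We look for $\xi^m,\chi_\alpha,\kappa\in\mathcal G'_0$, of degrees $-1,-2,-3$ and weights $0,0,1$, such that

$$Q=\delta+\oint\big(\lambda^\alpha d_\alpha+\xi^m\Pi_m+\chi_\alpha\partial\theta^\alpha+\kappa\big) \tag{3.4}$$

is nilpotent. With $Y^m=\lambda\gamma^m\lambda$ one finds

$$Q^2=\oint\Big[\big(\delta\xi^m-\tfrac12Y^m\big)\Pi_m+\big(\delta\chi-\xi^m\gamma_m\lambda\big)_\alpha\partial\theta^\alpha+\delta\kappa+B\Big],$$

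$$B=\tfrac12\xi^m\partial\xi_m+\chi\,\partial\lambda-\tfrac14\partial(\chi\lambda).$$

The total derivative in $B$ does not affect the integral. It is enough to solve, in turn,

$$\delta\xi^m=\tfrac12Y^m,\qquad \delta\chi_\alpha=\xi^m(\gamma_m\lambda)_\alpha,\qquad \delta\kappa=-B . \tag{3.5}$$

By Lemma 3 in appendix B, $\mathcal G'_0$ has no cohomology in negative degree, and a polynomial in λ which vanishes on $X$ is exact in it. So the first equation has a solution. The right side of the second is closed by the identity $Y^m\gamma_m\lambda=0$. It has degree −1, so it is exact. For the third equation,

$$\delta B=\tfrac14\big(Y^m\partial\xi_m-\xi_m\partial Y^m\big)+\tfrac12\xi_m\partial Y^m-\tfrac14\partial(\xi_mY^m)=0 ,$$

and $B$ has degree −2. Hence all three equations have polynomial solutions.

By complete reducibility we can choose the solutions Lorentz covariant, with $J$-charges $2,3,4$. Then $Q$ is nilpotent and has ghost number one. It is super-Poincaré invariant, since matter enters only through $d,\Pi,\partial\theta$. Its current is primary of weight one, so it commutes with the total stress tensor.

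The Majorana fermions cannot be replaced by further conjugate pairs.

**Theorem II.** *Take finitely many βγ and bc pairs in finite-dimensional Lorentz representations, with a BRST operator which annihilates their bilinear Lorentz currents. Its degree-zero cohomology cannot be identified with $\mathcal D(X)$ in a way that preserves operator products, weights, λ-charges and Lorentz transformations.*

*Proof.* The images of the bilinear currents would act on functions of λ as the $N^{mn}$ do. They would thus differ from $N^{mn}$ by global one-forms of charge zero, which vanish by Lemma 6. So the free level would be −3.

A pair in a representation $R$ has level $\pm\sum\sigma_1^2$, summed over the weights $\sigma=(\sigma_1,\dots,\sigma_5)$ of $R$. For tensor representations, $\sum\sigma_1^2\equiv\sum\sigma_1=0$ mod 2. For spinorial representations, even sign changes divide the weights into sets of sixteen, and each set contributes a multiple of 4. The level is therefore even. ∎

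For example, the ghosts $\lambda,\xi,\chi,\omega$ of [8] give $-4+2-4+2=-4$.

## 4. The degree and the physical states

Let $\mathcal M$ be the matter operators of a given momentum. By the level of an operator we mean its weight without the contribution of $e^{ikx}$. It is preserved by $Q$. At fixed level the degree is bounded, because the only weight-zero fields of nonzero degree are anticommuting.

We define the physical cohomology by two rules:

*i)* a vertex operator is $Q$-closed and has no terms of positive degree;

*ii)* it is trivial if it equals $Q\Phi$, where Φ has no terms of positive degree.

This has the same form as the definition in [8], with minus the degree in the role of the grading.

Let $\mathcal A\subset\mathcal G$ be spanned by all operators of negative degree and the δ-closed operators of degree zero. It is closed under operator products and contains $\lambda,\xi,\chi,\kappa$. Since δ is the only part of $Q$ that raises the degree, the physical cohomology is that of $Q$ on $\mathcal A\otimes\mathcal M$. Theorem I gives a surjective homomorphism

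$$\pi:\mathcal A\to\mathcal D(X),$$

which takes the δ-class of the degree-zero part.

**Main Result.** *For $\nu+2\ell=17$, the map π identifies the physical cohomology of the free-field charge (3.4) with Berkovits' cohomology, at every momentum, level and ghost number. It preserves operator products and commutes with super-Poincaré transformations.*

*More generally, allow degrees up to $r\ge0$ in i) and ii), and work in $\mathcal G'\otimes\mathcal M$. The result is the cohomology of $Q_B$ plus the Čech differential, with Čech degrees allowed up to $r$ in the same way.*

*Proof.* We use the following observation. Suppose a differential $Q$ on a space of bounded degree is the sum of a part δ of degree one and parts of degree at most zero. If δ is acyclic, so is $Q$. Indeed, the top component of a $Q$-closed Ψ is δ-closed, hence equal to some $\delta\Phi$. Then $\Psi-Q\Phi$ has lower top degree, and finitely many repetitions reduce it to zero. Applied to a mapping cone, this shows that a degree-preserving chain map which is an isomorphism on δ-cohomology is also one on $Q$-cohomology.

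The homomorphism π kills $\xi,\chi,\kappa$ and the image of δ. Hence $\pi Q=Q_B\pi$. By Theorem I, the δ-cohomology of $\mathcal A$ is $\mathcal D(X)$, in degree zero. The observation proves the first statement. Covariance holds because π preserves $N^{mn}$ and does not touch the matter fields.

For the second statement, cover $X$ by the sixteen patches $\lambda^\alpha\ne0$. Form Čech complexes $\check C$ by inverting the corresponding components of λ, and add the Čech degree to the degree. Define $\mathcal A'$ from $\mathcal G'$ on each intersection as $\mathcal A$ was defined from $\mathcal G$. There are maps

$$\mathcal G'\longrightarrow\check C(\mathcal G')\longleftarrow\check C(\mathcal A')\longrightarrow\check C(\mathcal D).$$

After tensoring with $\mathcal M$ they commute with the total differentials. By Lemmas 4, 5 and 7 they are isomorphisms on the cohomology of the degree-one parts. This remains true if we keep only degrees below $r$, together with the elements of degree $r$ killed by the degree-one part. The observation applies again. ∎

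*Comment 1.* Berkovits' tree-level prescription uses operator products and a functional on ghost number three. Composing that functional with π gives a free-field prescription with the same amplitudes for all states. For closed strings one uses two copies of the ghosts, and the proof is unchanged.

*Comment 2.* The case $r=3$ includes the additional states of [5]. The Čech $b$ ghost has degree at most three, and its variation is the total stress tensor (section 2.4 of [5]). It follows that $T_{\rm tot}=Qb$ for an operator $b$ of degree at most three which is *polynomial* in our free fields.

*Comment 3.* The restriction on the degree cannot simply be dropped. The unrestricted Čech complex is acyclic, since $Q_B(\theta^\alpha/\lambda^\alpha)=1$ on the patch $\lambda^\alpha\neq0$.

## 5. The example of super Yang-Mills theory

At level zero, operators are functions of $x,\theta,\phi,\eta,c$, and $Q$ acts on them as a derivation. Let $A_\alpha(x,\theta)$ be a matrix-valued superfield. We ask when $\lambda^\alpha A_\alpha$ can be completed by terms of negative degree to a ghost-number-one solution of

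$$\mathcal F\equiv QU+U^2=0 . \tag{5.1}$$

The degree-zero part of this equation is

$$\delta U_{-1}+\lambda^\alpha\lambda^\beta(D_\alpha A_\beta+A_\alpha A_\beta)=0 .$$

By Theorem I it is solvable exactly when the second term vanishes for pure λ. These are the nonlinear field equations of ten-dimensional super Yang-Mills theory [14].

There are no further conditions. Suppose $\mathcal F$ has top degree $-j<0$. The Bianchi identity $Q\mathcal F+[U,\mathcal F]=0$ shows that its top component is δ-closed, hence equal to some $\delta U'$. Replacing $U$ by $U-U'$ lowers the top degree of $\mathcal F$. The process ends because there are finitely many $\eta^i$.

The same level shows where the charge of [8] departs from (1.1). There $\lambda,\xi,\chi,\omega$ are elementary fields of ghost number one and gradings $1,2,3,4$. An anticommuting $b$ has ghost number −1 and grading −4, and only non-negative gradings are admitted. On level-zero operators the charge is $s+\partial/\partial b$. Up to constants, $s\xi=\lambda\gamma\lambda$ and $s\chi=\xi\gamma\lambda$, while $s=\lambda D+\xi^m\partial_m$ on superfields and $s\lambda=s\omega=0$.

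Take any $\Phi=\lambda^\alpha\lambda^\beta\lambda^\gamma A_{\alpha\beta\gamma}$. Then $\Phi-b\,s\Phi$ is closed and has non-negative grading. If it is the variation of an admitted operator $\Phi_2+b\Phi_3$, then $\Phi=s\Phi_2+\Phi_3$. Here $\Phi_3$ has ghost number three and grading at least four, so each of its terms contains ξ, χ or ω. Setting these three fields to zero and taking λ pure gives

$$\Phi=\lambda D\,(\lambda^\alpha\lambda^\beta A'_{\alpha\beta}).$$

There are 672 independent cubics on $X$, but only 126 quadrics. At each null momentum, the graded cohomology of [8] therefore has dimension at least $546\cdot2^{16}$ in ghost number three. Berkovits' cohomology at this level and ghost number is at most one-dimensional [15]. By the Main Result, so is ours.

## Appendix A: Spin(10) as a complete intersection

**Lemma 1.** *The zero set of (2.1) is the free Lorentz orbit of $(u,g,\mu,y)=(1,P_+,100,0)$. The differentials $dF^i$ are independent on it.*

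*Proof.* The equations $F_{AB}=0$ make $u$ orthogonal, and then $y_s=0$. There is an invertible matrix $s$ with $u^m_A\Gamma_m=s\Gamma_As^{-1}$. If $\det u=1$ we take $s\in G$. If $\det u=-1$, then $s$ reverses chirality.

For an antisymmetrized product $\Gamma^{(j)}$ of $j$ Dirac matrices,

$$K(s\Gamma^{(j)})=s\,\Gamma_A\Gamma^{(j)}\Gamma_A=(-1)^j(10-2j)\,s\Gamma^{(j)} .$$

So $K^2$ is diagonalizable, with eigenvalues $0,4,16,36,64,100$. The last eigenspace is spanned by $sP_+$ and $sP_-$.

The equation $F_0=0$ requires $g\ne0$ and $q(\mu)\ne0$. Then $F_g=0$ gives $\mu=100$. Since $g=P_+gP_+$, we must have $\det u=1$ and $g=\epsilon\,sP_+$. Now ${\rm tr}(\tilde gK(g))=160\epsilon^2$, so $\epsilon=\pm1$, and the sign can be absorbed in $s$. The pair $(u,g)$ determines $s$, so the orbit is free.

It suffices to find the kernel of $dF$ at the base point. There $\dot y_s=0$ and $\dot u$ is antisymmetric. After subtracting a Lorentz rotation we may assume $\dot u=0$. Then

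$$(K^2-100)\dot g=\dot\mu P_+ .$$

Diagonalizability gives $\dot\mu=0$ and $\dot g\propto P_+$. Finally, $dF_0=0$ gives $\dot g=0$. The kernel thus has dimension 45, which is the number of variables minus the number of equations. ∎

## Appendix B: The cohomology of δ

Let $f$ be either 1, or a polynomial in λ divisible by one of its components in a weight basis. Let $\mathcal G_f$ and $\mathcal G'_f$ be obtained by allowing inverse powers of $f$. Put $U_f=\{f\ne0\}\subset X$ and $G_f=p^{-1}(U_f)$. The variety $G_f$ is affine, also for $f=1$. Define

$$\mathcal S={\rm Sym}\Big(\bigoplus_{k\ge1}T^*X\oplus\bigoplus_{k\ge1}TX\Big),\qquad \mathcal S_f=\Gamma(G_f,p^*\mathcal S),$$

where the $k$-th copies have weight $k$.

We work at fixed weight, so all filtrations below are finite. Vanishing statements and isomorphisms in cohomology then pass from the associated graded complexes to the original ones.

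**Lemma 2.** *After two successive filtrations, the associated graded complex of $\mathcal G_f$ has cohomology $H^j(\mathfrak h;\mathcal S_f)$. That of $\mathcal G'_f$ has cohomology $H^j(\mathfrak h,sl(5);\mathcal S_f)$.*

*Proof.* First filter by the number of derivatives. The current in (3.1) contains none, and each conjugate pair has total weight one. A term with $j$ contractions therefore adds $j-1$ derivatives. The leading part of δ consists of the single contractions, and is a derivation commuting with ∂.

Call a generator an *oscillator* if it has positive weight. The other generators are the undifferentiated $\phi,\eta,c$. The derivation preserves weight, so it cannot lower the number of oscillators. Filter by this number.

In the leading part, the terms with an undifferentiated $c$ form the Lie algebra differential of $\mathfrak h$. The other terms form an $H$-invariant differential $d$ on the coefficients, with $d\phi=0$ and $d\eta^i=F^i$. On oscillators it is, up to signs,

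$$\begin{aligned}
d\,\partial^k\eta&=F_{,I}\,\partial^k\phi^I+\partial^kc^a\,t_a\eta, & d\,\partial^k\phi&=\partial^kc^a\,t_a\phi, & d\,\partial^kc&=0,\\
d\,\partial^kb_a&=\partial^kw\cdot t_a\phi+\partial^k\rho\cdot t_a\eta, & d\,\partial^kw_I&=\partial^k\rho_i\,F^i_{,I}, & d\,\partial^k\rho&=0,\\
d\,\partial^k\bar v(e)&=e^A\big(u^m_A\partial^k\psi^m-\eta_{AB}\partial^kv^B\big), & d\,\partial^k\psi^m&=u^m_A\partial^kv^A, & d\,\partial^kv&=0 .
\end{aligned}\tag{B.1}$$

Here $e\in E$, with $k\ge1$ in the first line and $k\ge0$ in the others. For $\mathcal G'_f$ one obtains the relative Lie algebra complex with the same coefficients.

Setting the undifferentiated η and $F$ to zero does not change the cohomology of $d$. To see this, filter by the degree carried by oscillators, which every term of (B.1) raises. The leading differential is then the Koszul differential $d\eta=F$. By Lemma 1 it resolves the functions on $G_f$.

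We are left with the graded symmetric algebra on a sum of three-term complexes of vector bundles over $G_f$, in degrees $-1,0,1$. There is one kind for each line of (B.1).

1. In the first line, the first map is the inclusion of the conormal bundle of $G$. It is injective by Lemma 1. The second map restricts covectors to the $H$-orbits, and is onto because $H$ acts freely. The cohomology is $p^*T^*X$, in degree zero.
2. The second line is the transpose of the first. Its cohomology is $p^*TX$, in degree zero.
3. The third line is $E\to\mathbb C^{10}\to E^*$. It is exact because $u(E)$ is a maximal null subspace.

These complexes split over the affine variety $G_f$. The cohomology of their symmetric algebra is therefore the symmetric algebra of their cohomology. This is $\mathcal S_f$, in degree zero. Taking absolute or relative Lie algebra cohomology gives the result. ∎

**Lemma 3.** *The complexes $\mathcal G$, $\mathcal G'$ and $\mathcal G'_0$ have no cohomology in negative degree, and $H^0(\mathcal G')=H^0(\mathcal G)$. A polynomial in λ which vanishes on $X$ is exact in $\mathcal G'_0$.*

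*Proof.* Lie algebra cohomology vanishes in negative degree. For $\mathcal G'_0$, the proof of Lemma 2 applies with only the first line of (B.1). At weight zero it identifies $H^0$ with the functions on $X$, by setting $\eta=c=0$ and restricting to $G$. This proves the first and last claims.

Relative and absolute Lie algebra cohomology agree in degree zero. In degree one the first injects into the second: if the coboundary of a 0-cochain vanishes on $sl(5)$, that cochain is $sl(5)$-invariant. By Lemma 2, the quotient $\mathcal G/\mathcal G'$ then has no cohomology in degrees $\le0$. The long exact sequence gives $H^0(\mathcal G')=H^0(\mathcal G)$. ∎

**Lemma 4.** *For $f\neq1$, the cohomology of $\mathcal G'_f$ lies in degree zero. The algebras $H^0(\mathcal G'_f)$ form a sheaf $\hat{\mathcal D}$ of chiral differential operators on $X$, that is, a curved βγ system.*

*Proof.* The bundle $G\to X$ is trivial on each patch $\lambda^\alpha\ne0$. For the component along $|0\rangle$, a section is given by $\exp(\Lambda^2E^*)$ and a one-parameter subgroup rescaling $|0\rangle$ with weight one. The Weyl group permutes the patches transitively. Hence

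$$\mathcal S_f=\Gamma(U_f,\mathcal S)\otimes\mathcal O(H).$$

The relative complex with coefficients in $\mathcal O(H)$ is the polynomial de Rham complex of $H/SL(5)=\mathbb C^{10}$, whose cohomology consists of the constants. By Lemma 2 only $H^0(\mathcal G'_f)$ survives, and its associated graded space is $\Gamma(U_f,\mathcal S)$. The sheaf property follows from that of $\mathcal S$ by induction along the filtration.

In weight zero we obtain the functions of λ. In weight one we obtain an extension of vector fields by the one-forms $a\,\partial a'$. A class with leading term $\zeta^Iw_I$ acts on functions as the vector field $-\zeta$.

Choose local coordinates on $X$, and weight-one lifts of their coordinate vector fields. Take normal-ordered monomials in these lifts, their derivatives and the derivatives of the coordinates, with functions as coefficients. Their leading terms are the corresponding monomials of $\mathcal S$, so they give a basis of $\hat{\mathcal D}$. By the Poincaré-Birkhoff-Witt theorem ([16], Theorem 9.18), the same monomials give a basis of the vertex envelope of the part of weight at most one. So $\hat{\mathcal D}$ equals that envelope. This is the definition of a sheaf of chiral differential operators. ∎

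**Lemma 5.** *The map $\mathcal G'\to\check C(\mathcal G')$ is an isomorphism on cohomology. Hence $H^j(\mathcal G')=H^j(X,\hat{\mathcal D})$.*

*Proof.* The steps of Lemma 2 commute with localization. They reduce the claim to the statement that the Čech complex of the $\mathcal S_f$ resolves $\mathcal S_1$. This holds because $G$ is affine and is covered by the sixteen sets $\lambda^\alpha\ne0$. The second claim follows from Lemma 4. In degree zero the isomorphism is induced by localization, so it preserves operator products. ∎

## Appendix C: Identification with the pure spinor system

It remains to show that $\hat{\mathcal D}\cong\mathcal D$. We use the classification in [16], section I.3 and §7. If sheaves of chiral differential operators exist on a smooth variety, their isomorphism classes form a torsor over $\mathbb H^1(\Omega^2\to\Omega^{3}_{cl})$. Their automorphisms are the closed two-forms β, which shift a lift of a vector field τ by $\iota_\tau\beta$.

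The space $X$ is a $\mathbb C^*$-bundle over the ten-dimensional variety $Z$ of projective pure spinors.

**Lemma 6.** *The groups $H^2(X,\mathcal O)$, $H^1(X,\Omega^1)$ and $H^3(X,\mathbb C)$ vanish. There is no nonzero global one-form of charge zero on $X$.*

*Proof.* By Bott's theorem [17], the bundles $\mathcal O_Z(k)$ have cohomology only in degrees 0 and 10. So $H^1(X,\mathcal O)=H^2(X,\mathcal O)=0$.

Next, $H^1(Z,\Omega^1_Z(k))=0$ for $k\ne0$. For $k<0$ this is Kodaira-Nakano vanishing. For $k>0$ it follows from Bott's theorem, because the highest weight plus the Weyl vector has Dynkin labels $(1,1,2,1,k-1)$. For $k=0$ the group is spanned by $c_1(\mathcal O(1))$, and $H^0(Z,\Omega^1_Z)=0$.

Contraction with the Euler vector field maps $\Omega^1_X$ onto $\mathcal O_X$, with kernel the pullback of $\Omega^1_Z$. The connecting homomorphism sends 1 to a nonzero multiple of $c_1(\mathcal O(1))$. The long exact sequence gives both statements about $\Omega^1_X$.

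Finally, $H^3(Z,\mathbb C)=0$, and multiplication by $c_1(\mathcal O(1))$ is injective on $H^2(Z,\mathbb C)$. The Gysin sequence gives $H^3(X,\mathbb C)=0$. ∎

**Lemma 7.** *There is an isomorphism $\hat{\mathcal D}\cong\mathcal D$ which matches $\lambda$, $J$, $N^{mn}$ and $T$.*

*Proof.* The classifying group equals $\mathbb H^3(X,\Omega^{\ge2})$, where $\Omega^j$ is placed in degree $j$. It lies in the exact sequence

$$\mathbb H^2(X,\mathcal O\to\Omega^1)\longrightarrow\mathbb H^3(X,\Omega^{\ge2})\longrightarrow H^3(X,\mathbb C).$$

Both ends vanish by Lemma 6. So there is an isomorphism which is the identity on functions of λ.

The two currents $J$ lift the Euler field, so they differ by a global one-form. By Lemma 6 it is a finite sum $\sum_{k\ne0}\alpha_k$ of forms of charge $k$. Apply the automorphism $\beta=\pm\sum d\alpha_k/k$. With the appropriate sign, Cartan's formula shows that the difference becomes a total derivative. The isomorphism now preserves charges. The differences of the two $J$'s and of the two sets of $N^{mn}$ are then one-forms of charge zero, and so they vanish.

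Let Δ be the difference of the two stress tensors. Functions and the $N^{mn}$ are primary for both, with the same weights. Hence Δ has regular products with them. These operators generate $\mathcal D$ on each patch, because the Lorentz group is transitive on $X$. The only central elements of a free βγ system are constants. Since Δ has weight two, it vanishes. ∎

Lemmas 3, 5 and 7 together prove Theorem I.
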